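\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\ri{{\rm i}}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\bc{\mathbb C}
\numberwithin{equation}{section}

\begin{document}

\title[Laurent series and bilateral $q$-series]{A Laurent series proof of Zhou's transformations of bilateral basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two transformation formulas of Zhou for bilateral basic hypergeometric series. After a change of variables, the right-hand side of each formula is the sum of a single function over all logarithms, or over all $a$th roots, of one variable. The bilateral series is the Laurent expansion of this sum. The proof uses Euler's identity, the Gaussian integral and Laurent's theorem, and it needs no theta function identity. It also extends the first formula to complex parameters and corrects a root of unity in the second.
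\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

\subsection{Background}
Fix $t\in\bc$ with $\operatorname{Re}t>0$, and let $q=e^{-t}$. For real $\nu$, put $q^\nu:=e^{-\nu t}$ and $\binom{\nu}{2}:=\nu(\nu-1)/2$. Our notation for $q$-shifted factorials is
\[
(x)_\infty:=\prod_{j\ge0}(1-xq^j),\qquad
(x)_n:=\frac{(x)_\infty}{(xq^n)_\infty},\qquad
(x,y)_\infty:=(x)_\infty(y)_\infty .
\]
The only $q$-series summation needed for the main theorems is Euler's identity \cite[Eq.~(2.2.6)]{And76},
\begin{equation}\label{euler}
\sum_{i\ge0}\frac{(-x)^iq^{\binom i2}}{(q)_i}=(x)_\infty ,
\end{equation}
in which the series converges absolutely for every $x\in\bc$.

McIntosh \cite{Mc95,Mc98} studied series such as $\sum_{n\ge0}a^nq^{bn^2+cn}/(q)_n$ as $t\to0^+$. On numerical evidence, he conjectured that dividing such a series by a suitable companion series leaves an elementary function of $t$, up to an exponentially small relative error. Zhou \cite{Zhou} found an exact transformation behind this behavior, and used it to prove one of the conjectures and part of another. He also found a finite form of the transformation for rational exponents. That form extends an identity from Ramanujan's lost notebook \cite[Entry 7.2.4]{AB}; see \cite{DK} for related work. Our purpose is to give a simpler proof of both transformations.

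\subsection{Bilateral series and Zhou's transformations}
Let $r$ be a positive integer, let $\alpha\ge r$ be real, and let $\bm x,\bm y\in\bc^r$. Zhou's bilateral series is
\begin{equation}\label{defL}
L_\alpha(\bm x;\bm y;q,Z):=
\frac{\sum_{n\in\bz}T_nZ^n}{\prod_{s=1}^r(x_s,qy_s)_\infty},
\qquad
T_n:=q^{\alpha\binom n2}\prod_{s=1}^r(x_sq^n,y_sq^{1-n})_\infty .
\end{equation}
When no $y_s$ vanishes, it can also be written as
\[
\sum_{n\in\bz}Z^nq^{(\alpha-r)\binom n2}\prod_{s=1}^r\frac{(1/y_s)_n(-y_s)^n}{(x_s)_n},
\]
so the case $\alpha=r$ is a ${}_r\psi_r$ series. Denominators are tacitly assumed to be nonzero. The proofs give the identities with denominators cleared, where this assumption is not needed.

For $\bm i,\bm j\in\bz_{\ge0}^r$ we always write $k:=\sum_{s=1}^r(i_s-j_s)$. The companion series is
\begin{equation}\label{defH}
H_\alpha(\bm x;\bm y;q):=\sum_{\bm i,\bm j}c_{\bm i,\bm j},
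\qquad
c_{\bm i,\bm j}:=q^{-\frac{k^2}{2\alpha}}
\prod_{s=1}^r\frac{q^{(i_s^2+j_s^2)/2}(-x_s)^{i_s}(-y_s)^{j_s}}{(q)_{i_s}(q)_{j_s}} .
\end{equation}

The first transformation is \cite[Theorem 1.2]{Zhou}, together with the boundary case $\alpha=r$ noted after it. It is proved there for $t>0$ and $z>0$. Here $z$ may be any nonzero complex number, with its powers defined by a fixed value of $\log z$. The radical sign denotes the principal square root.

\begin{theorem}\label{thm1}
Suppose that $\alpha>r$, or that $\alpha=r$ and $|x_s|,|y_s|<1$ for all $s$. Then
\begin{align*}
L_\alpha(z\bm x;z^{-1}\bm y;q,z^\alpha)
&=\sqrt{\frac{2\pi}{\alpha t}}\;
\frac{z^{\alpha/2}e^{\frac{\alpha t}{8}+\frac{\alpha}{2t}(\log z)^2}}
{\prod_{s=1}^r(zx_s,qz^{-1}y_s)_\infty}\\
&\quad\times\sum_{n\in\bz}
H_\alpha\bigl(e^{2\pi\ri n/\alpha}\bm x;e^{-2\pi\ri n/\alpha}\bm y;q\bigr)\,
e^{2\pi\ri n\left(\frac12-\frac1t\log z\right)-\frac{2\pi^2n^2}{\alpha t}} .
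\end{align*}
\end{theorem}

The case $r=1$, $y_1=0$ is \cite[Theorem 1.1]{Zhou}, the formula that Zhou applies to McIntosh's conjectures.

For the second transformation, put $\zeta_a:=e^{2\pi\ri/a}$ and $\theta(z;q):=\sum_{m\in\bz}(-z)^mq^{\binom m2}$.

\begin{theorem}\label{thm2}
Let $a$ and $b$ be positive integers with $a\ge br$, let $z\ne0$, and suppose that $H_{a/b}(\bm x;\bm y;q)$ converges absolutely. Then
\[
L_{a/b}(z^b\bm x;z^{-b}\bm y;q,z^a)
=\frac1a\sum_{u\,(\bmod a)}
\frac{H_{a/b}(\zeta_a^{bu}\bm x;\zeta_a^{-bu}\bm y;q)}
{\prod_{s=1}^r(z^bx_s,qz^{-b}y_s)_\infty}\,
\theta\Bigl(-\zeta_a^{-u}zq^{\frac{1-a}{2ab}};q^{\frac1{ab}}\Bigr).
\]
\end{theorem}

\begin{remark}\label{rem1}
This is \cite[Theorem 1.3]{Zhou} with two changes. First, $a$ and $b$ need not be coprime. Second, the statement in \cite{Zhou} has $\zeta_a^{\pm u}$ instead of $\zeta_a^{\pm bu}$ inside $H_{a/b}$. The factor $b$ is present in the proof given there and is lost in its last display. The two versions coincide for $b=1$. We show in Subsection \ref{sec32} that the correction is necessary for $b>1$.
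\end{remark}

\subsection{Sums over branches}
In both theorems, $z$ occurs in the parameters of $L_\alpha$ as well as in its argument. Our observation is that the formulas become simpler if the parameters are held fixed and only the argument $Z$ varies. Put
\begin{equation}\label{defh}
h(w):=H_\alpha(w^{-1}\bm x;w\bm y;q)=\sum_{\bm i,\bm j}c_{\bm i,\bm j}\,w^{-k}.
\end{equation}
Theorem \ref{thm1} then takes the form
\begin{equation}\label{logs}
\sum_{e^v=Z}K(v)\,h(e^{v/\alpha})=\sum_{n\in\bz}T_nZ^n,
\qquad
K(v):=\sqrt{\frac{2\pi}{\alpha t}}\,\exp\frac{(v+\alpha t/2)^2}{2\alpha t},
\end{equation}
and Theorem \ref{thm2}, where $\alpha=a/b$, takes the form
\begin{equation}\label{roots}
\frac1a\sum_{w^a=Z}\Theta(w)\,h(w^b)=\sum_{n\in\bz}T_nZ^n,
\qquad
\Theta(w):=\sum_{m\in\bz}q^{\alpha\binom{m/a}{2}}w^m .
\end{equation}
A sum over all logarithms of $Z$, or over all its $a$th roots, is a single-valued function of $Z$. So we need only read off its Laurent coefficients, and Euler's identity does this.

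The proof in \cite[Section 2]{Zhou}, which is the only earlier one we know, starts from the bilateral series and rearranges it into a $2r$-fold series of theta functions with shifted characteristics. For Theorem \ref{thm1}, it applies the modular transformation \cite[Lemma 2.1]{Zhou} to each of these and rearranges again. For Theorem \ref{thm2}, it splits the series into residue classes, expresses each class by roots of unity, and reassembles the theta functions by \cite[Lemma 2.2]{Zhou}. We keep from that proof the use of Euler's identity and the exponent relation \eqref{square} below. The expansion in theta functions, both lemmas and the splitting into residue classes are no longer needed. The convergence of the bilateral series comes out of the argument, and the modular transformation of the theta function becomes a special case instead of an ingredient.

The tools are classical. Joining the integrals over successive periods into one integral is the device behind Poisson summation. It was applied to bilateral series by Ismail and Rahman \cite{IR}, and through Poisson's formula by Cohl and Volkmer \cite{CV}. We use it once, on the whole left-hand side of \eqref{logs}, so that Theorem \ref{thm1} takes little more work than the theta transformation alone. The representations of $q^{\nu^2}$ by a Gaussian integral and by a coefficient of a theta series were exploited systematically by Ismail and Zhang \cite{IZ}. The second of these is also the basis of the constant term method \cite[Chapter 4]{And86}.

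\medskip
Section \ref{sec2} contains the complete proofs of Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec3} records two classical special cases and justifies Remark \ref{rem1}.

\section{The proof of the main theorems}\label{sec2}

\subsection{The companion series}\label{sec21}
The indices in \eqref{defH} are nonnegative, so
\[
k^2\le\Bigl(\sum_si_s\Bigr)^2+\Bigl(\sum_sj_s\Bigr)^2\le r\sum_s(i_s^2+j_s^2).
\]
Also, $1/(q)_i$ is bounded for $i\ge0$. Hence $|c_{\bm i,\bm j}|$ is at most a constant times
\[
\prod_s|q|^{(1-r/\alpha)(i_s^2+j_s^2)/2}|x_s|^{i_s}|y_s|^{j_s},
\]
and \eqref{defH} converges absolutely and locally uniformly in $\bm x,\bm y$ under the hypothesis of Theorem~\ref{thm1}.

For $n\in\bz$ we have
\begin{equation}\label{square}
\alpha\binom{n+k/\alpha}{2}=\alpha\binom n2+\Bigl(n-\frac12\Bigr)k+\frac{k^2}{2\alpha}.
\end{equation}
The last term cancels the factor $q^{-k^2/(2\alpha)}$ in $c_{\bm i,\bm j}$, which is the only factor that couples the indices. Therefore, by \eqref{euler},
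\begin{equation}\label{coef}
\sum_{\bm i,\bm j}c_{\bm i,\bm j}\,q^{\alpha\binom{n+k/\alpha}{2}}
=q^{\alpha\binom n2}\prod_{s=1}^r
\Biggl(\sum_{i\ge0}\frac{(-x_sq^n)^iq^{\binom i2}}{(q)_i}
\sum_{j\ge0}\frac{(-y_sq^{1-n})^jq^{\binom j2}}{(q)_j}\Biggr)
=T_n .
\end{equation}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove \eqref{logs} on an annulus $A$. If $\alpha>r$, let $A=\bc\setminus\{0\}$. If $\alpha=r$, let $A$ be the set of $Z\ne0$ with $|x_s|<|Z|^{1/\alpha}$ and $|y_s|<|Z|^{-1/\alpha}$ for all $s$.

While $e^v$ stays in a compact subset of $A$, the holomorphic function $h(e^{v/\alpha})$ is bounded by Subsection \ref{sec21}, and $K(v)$ has Gaussian decay in $\operatorname{Im}v$. So the left-hand side of \eqref{logs} converges locally uniformly to a holomorphic function $R(Z)$ on $A$. As $Z$ goes once around a circle $|Z|=e^\sigma$ in $A$, its logarithms together cover the line $\operatorname{Re}v=\sigma$ once. The $n$th Laurent coefficient of $R$ is therefore
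\begin{align*}
\frac1{2\pi\ri}\oint R(Z)\frac{dZ}{Z^{n+1}}
&=\frac1{2\pi\ri}\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}K(v)\,h(e^{v/\alpha})\,e^{-nv}\,dv\\
&=\sum_{\bm i,\bm j}\frac{c_{\bm i,\bm j}}{2\pi\ri}
\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}K(v)\,e^{-(n+k/\alpha)v}\,dv .
\end{align*}
Termwise integration is valid because $K$ is integrable on the line and $\sum|c_{\bm i,\bm j}|e^{-k\sigma/\alpha}<\infty$. For real $\nu$, the Gaussian integral gives
\[
\frac1{2\pi\ri}\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}K(v)\,e^{-\nu v}\,dv
=\frac{q^{\alpha\binom\nu2}}{2\pi\ri}\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}K(v-\nu\alpha t)\,dv
=q^{\alpha\binom\nu2}.
\]
By \eqref{coef}, the coefficient equals $T_n$. Laurent's theorem now gives \eqref{logs} on $A$.

To recover the stated form, replace $(\bm x,\bm y,Z)$ by $(z\bm x,z^{-1}\bm y,z^\alpha)$; the hypothesis of the theorem says that $Z\in A$. The logarithms of $Z$ are $v=\alpha\log z-2\pi\ri n$ with $n\in\bz$. At these points $h(e^{v/\alpha})$ becomes $H_\alpha(e^{2\pi\ri n/\alpha}\bm x;e^{-2\pi\ri n/\alpha}\bm y;q)$ and, since $e^{-\pi\ri n}=e^{\pi\ri n}$,
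\[
K(v)=\sqrt{\frac{2\pi}{\alpha t}}\;z^{\alpha/2}
e^{\frac{\alpha t}8+\frac\alpha{2t}(\log z)^2}\,
e^{2\pi\ri n\left(\frac12-\frac1t\log z\right)-\frac{2\pi^2n^2}{\alpha t}}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\alpha=a/b$ and $Z\ne0$, and suppose that the series \eqref{defh} for $h(w^b)$ converges absolutely when $w^a=Z$. Then so does
\[
\Theta(w)\,h(w^b)=\sum_{m\in\bz}\sum_{\bm i,\bm j}c_{\bm i,\bm j}\,q^{\alpha\binom{m/a}2}w^{m-bk}.
\]
Averaging over the roots of $w^a=Z$ keeps exactly the terms with $m-bk=an$ for some $n\in\bz$. In such a term $w^{m-bk}=Z^n$ and $m/a=n+k/\alpha$. By \eqref{coef}, the coefficient of $Z^n$ is $T_n$, which proves \eqref{roots}.

Now replace $(\bm x,\bm y,Z)$ by $(z^b\bm x,z^{-b}\bm y,z^a)$. The roots are $w=\zeta_a^{-u}z$, and $h(w^b)$ becomes $H_{a/b}(\zeta_a^{bu}\bm x;\zeta_a^{-bu}\bm y;q)$, which converges absolutely by hypothesis. Finally, $\Theta(w)$ and $\theta\bigl(-wq^{\frac{1-a}{2ab}};q^{\frac1{ab}}\bigr)$ are the same series, with $m$th term $q^{m(m-a)/(2ab)}w^m$.
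\end{proof}

\section{Applications of the main theorems}\label{sec3}

\subsection{On the formulas of Jacobi and Ramanujan}
For $\bm x=\bm y=\bm 0$ we have $h=1$. With $\alpha=r=1$, formula \eqref{logs} is then Jacobi's transformation of the theta function,
\[
\theta(-Z;q)=\sqrt{\frac{2\pi}{t}}\sum_{e^v=Z}\exp\frac{(v+t/2)^2}{2t}.
\]

For $a=b=r=1$, the sum over roots in \eqref{roots} has a single term. As in \cite[Section 3.1]{Zhou}, two applications of the $q$-binomial theorem $\sum_{n\ge0}(c)_nw^n/(q)_n=(cw)_\infty/(w)_\infty$, valid for $|w|<1$ \cite[Eq.~(1.3.2)]{GR}, give
\[
H_1(x;y;q)=\sum_{i,j\ge0}\frac{q^{ij}(-x)^i(-y)^j}{(q)_i(q)_j}
=\frac1{(-y)_\infty}\sum_{i\ge0}\frac{(-y)_i(-x)^i}{(q)_i}
=\frac{(xy)_\infty}{(-x,-y)_\infty}
\]
for $|x|,|y|<1$. Thus \eqref{roots} becomes
\[
\frac{\theta(-Z;q)\,(xy)_\infty}{(-x/Z,-yZ)_\infty}
=\sum_{n\in\bz}q^{\binom n2}(xq^n,yq^{1-n})_\infty Z^n,
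\qquad |x/Z|,\,|yZ|<1 .
\]
This is Ramanujan's ${}_1\psi_1$ summation, in its familiar role as a Laurent expansion. Formula \eqref{logs} is the corresponding expansion for every $r$ and every real $\alpha\ge r$.

\subsection{On the roots of unity in Theorem \ref{thm2}}\label{sec32}
Let $a$ and $b$ be coprime, with $a\ge br$ and $b>1$. Then $1<b<a$. For an integer $d$, put
\[
S_d:=\frac1a\sum_{u\,(\bmod a)}H_{a/b}(\zeta_a^{du}\bm x;\zeta_a^{-du}\bm y;q)\,\Theta(\zeta_a^{-u}z).
\]
With the denominator cleared, the right-hand side of Theorem \ref{thm2} is $S_b$, while the one printed in \cite[Theorem 1.3]{Zhou} is $S_1$. The coefficient of $x_1$ in the Taylor expansion of $S_d$ at $\bm x=\bm y=\bm 0$ is
\[
-\frac{q^{(1-b/a)/2}}{1-q}\sum_{m\equiv d\,(\bmod a)}q^{\frac{m(m-a)}{2ab}}z^m .
\]
For $d=b$ and $d=1$, these are nonzero Laurent series in $z$ supported on different residue classes. Hence $S_1$ and $S_b$ are different analytic functions, and the factor $b$ in Theorem \ref{thm2} cannot be omitted. The same factor should be inserted in the general formulas of \cite[Corollaries 1.6 and 1.8]{Zhou}. The applications in \cite{Zhou} with $\alpha=1$ or $\alpha=2$ have $b=1$, so this correction does not affect them.

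\end{document}
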